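# Maximum power and an unbounded counter-rotating boost in a nonstationary cavity-QED heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the maximum power of a heat engine made of a hot two-level atom and a cold cavity, driven by weak modulation of the atomic frequency. We work with resolved sidebands and optimize over all multitone modulations and all schedules of bath contact. Let $g_0$ be the atom–cavity coupling, $\epsilon$ the modulation amplitude and $p$ the thermal excitation probability of the atom. In the Jaynes–Cummings model the maximum is exactly $0.3623\ldots\,g_0\epsilon p$ at every hot-bath temperature. In the Rabi model, a cycle that temporarily places the cavity in a high Fock state exceeds this maximum by an unbounded factor. For atomic frequency $\Omega_0$ and cavity frequency $\omega$, its power scales as $g_0\epsilon p\sqrt{\min\{\Omega_0/\omega,1/p\}}$. We prove that no protocol scales better. For a sufficiently low cavity frequency, the counter-rotating terms therefore raise the maximum power from order $p$ to order $\sqrt p$.

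## I. Introduction

How much power a heat engine can gain from coherent driving depends on the regime. Coherence helps when the strokes are short [1,2] and is a source of losses in linear response [3]. Dodonov, Valente and Werlang [4] studied the question in nonstationary cavity QED, where a weak modulation of the atomic frequency drives sideband transitions [5]. They constructed an Otto cycle and showed numerically that its work stroke delivers more power than the motion of the energy levels accounts for. They also examined a counter-rotating process, the antidynamical Casimir effect [6], which gave more work but much less power.

Later work optimized related engines. Piccione, De Chiara and Bellomo [7] maximized the power of two-stroke exchange engines over the interaction time, and found that an incomplete swap beats a complete one by up to 14%. Optimization over general protocols has been carried out for engines limited by their baths [8,9], and for cooling through a bounded coupling [10]. Bosonic enhancement has been used to speed up the dissipative strokes of an engine loaded with a conserved number of photons [11]. These results do not determine how much power the engine of Ref. [4] can deliver, or whether its counter-rotating terms can help.

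Here we answer both questions, using the same atom, cavity, baths and modulation strength. We obtain:

(i) the exact maximum power of the Jaynes–Cummings (JC) engine over all protocols;

(ii) a cycle of the Rabi engine that exceeds this maximum by an unbounded factor;

(iii) an upper bound showing that this cycle is optimal up to a numerical constant.

Section II defines the model and treats the JC engine. Section III treats the Rabi engine, and Sec. IV concludes. The appendices contain the effective description and the proofs of the upper bounds.

## II. Maximum power of the nonstationary Jaynes–Cummings engine

### A. Model and admissible protocols

We set $\hbar=k_B=1$. The Rabi Hamiltonian is

$$H(t)=\omega a^\dagger a+\frac{\Omega_t}{2}\sigma_z+g_0(\sigma_++\sigma_-)(a+a^\dagger),\tag{1}$$

and the JC model omits the terms $a\sigma_-$ and $a^\dagger\sigma_+$. The mean atomic frequency is $\Omega_0$, with $\Delta=\Omega_0-\omega>0$. As in the Otto cycle of Ref. [4], the atom has a bath at temperature $T_a$ and the cavity has a bath at zero temperature. We write

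$$x=e^{-\Omega_0/T_a},\qquad p=\frac{x}{1+x},\qquad K=\frac{\Omega_0}{\omega}.$$

Thus $p<1/2$ is the thermal population of the excited state, called $1-p$ in Ref. [4].

In the dispersive regime each sideband transition has its own frequency. The red line $(n,-)$ connects $|e,n-1\rangle$ with $|g,n\rangle$. The blue line $(n,+)$, which is absent from the JC model, connects $|g,n-1\rangle$ with $|e,n\rangle$. We allow $\Omega_t$ to contain a tone on each line, with adjustable phase and amplitude $\epsilon_n^\pm(t)$. At every instant we require

$$\sum_{n,\pm}(\epsilon_n^\pm)^2\le\epsilon^2 .\tag{2}$$

The mean-square modulation is then at most that of the single tone used in Ref. [4]. In the interaction picture (Appendix A),

$$H_{\rm eff}=\sum_{n\ge1}\sqrt n\left(\lambda_n^-|g,n\rangle\langle e,n-1|+\lambda_n^+|e,n\rangle\langle g,n-1|\right)+{\rm h.c.},\tag{3}$$

$$|\lambda_n^\pm|=\frac{g_0\epsilon_n^\pm}{2(\Omega_0\pm\omega)},\qquad \sum_{n,\pm}|\lambda_n^\pm|^2\le\lambda^2,\qquad \lambda=\frac{g_0\epsilon}{2\Delta}.$$

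The state obeys $\dot\rho=-i[H_{\rm eff},\rho]+\Gamma_t\mathcal L_a\rho+\kappa_t\mathcal L_f\rho$, where

$$\begin{aligned}
\mathcal L_a&=\sum_{n}\Big((1-p)\,\mathcal D\big[|g,n\rangle\langle e,n|\big]+p\,\mathcal D\big[|e,n\rangle\langle g,n|\big]\Big),\\
\mathcal L_f&=\sum_{n}\sum_{s=g,e} n\,\mathcal D\big[|s,n-1\rangle\langle s,n|\big],
\end{aligned}\tag{4}$$

and $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. These are the effective Hamiltonian and master equation of Ref. [4] at leading order in $g_0$, with all first-order sidebands included. All our theorems refer to this description.

A *protocol* is any piecewise continuous choice of $\lambda_n^\pm(t)$, $\Gamma_t\ge0$ and $\kappa_t\ge0$ that obeys Eq. (2) and drives finitely many lines. The engine starts in $|g,0\rangle$. Protocols include continuous operation, incomplete thermalization, and driving while one or both baths are attached. We place no upper limit on the bath rates, so the drive is the limiting resource. Complete isochores of negligible duration arise as limits of protocols.

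Let $G_n$ and $E_n$ be the populations of $|g,n\rangle$ and $|e,n\rangle$. Put $q_n=G_n+E_n$, $P_e=\sum_nE_n$ and $N=\sum_n nq_n$. The number of quanta absorbed from the hot bath is

$$Q(t)=\int_0^t\Gamma\,(p-P_e)\,dt'.$$

By the first law, the work delivered and the power are

$$W(t)=\Omega_0Q-\omega\int_0^t\kappa N\,dt'-(\Omega_0P_e+\omega N),\qquad P=\limsup_{t\to\infty}\frac{W(t)}t.\tag{5}$$

Output is counted as positive. We denote the supremum of $P$ over protocols by $P_{\rm JC}$ when all $\lambda_n^+=0$, and by $P_{\rm R}$ otherwise.

The cycle of Ref. [4] thermalizes the atom, applies a $\pi$ pulse on line $(1,-)$ and empties the cavity. It delivers work $p\Delta$ in a time $\pi/2\lambda$, so its power is at most

$$P_0=g_0\epsilon p/\pi.\tag{6}$$

### B. Ordering of the populations

The couplings in Eq. (3) grow as $\sqrt n$, so one might try to gain power by storing photons in the cavity. The JC engine cannot build up the required populations.

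Without blue tones, $\rho$ is block diagonal. It has a ground block $G_0$, and a $2\times2$ block on each doublet $\{|e,n-1\rangle,|g,n\rangle\}$. Let $u_n\ge l_n$ be the eigenvalues of the $n$th block, with $u_0=l_0=G_0$.

**Lemma 1.** *In every JC protocol, $u_{n+1}\le x\,l_n$ for all $n\ge0$ and at all times.*

The proof is in Appendix B. The lemma is related to the preservation of passive states by photon loss [12]. Here the ordering also survives the hot bath and arbitrary coherent control.

Summing over $n$ gives $\sum_{n\ge1}u_n\le x(1-\sum_{n\ge1}u_n)$. With $r_n=u_n-l_n\le u_n-u_{n+1}$, it follows that

$$\sum_{n\ge1}n\,r_n\le\sum_{n\ge1}u_n\le p.\tag{7}$$

The polarization $r_n$ available in doublet $n$ is thus at most $p/n$. This loss outweighs the gain $\sqrt n$ in coupling.

### C. Optimal Otto cycle

Let $\phi_*=1.1655\ldots$ be the root of $\tan\phi=2\phi$ in $(0,\pi/2)$, and define

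$$c=\frac{\sin^2\phi_*}{\phi_*}=\sin2\phi_*=0.7246\ldots$$

**Theorem 1.** *For every $T_a>0$,*

$$P_{\rm JC}=c\,\lambda p\Delta=\tfrac c2\,g_0\epsilon p.\tag{8}$$

To attain Eq. (8), stop the pulse in the cycle of Ref. [4] at time $\phi_*/\lambda$. Each cycle then delivers $p\Delta\sin^2\phi_*$. This partial swap and the constant $c$ are known from Ref. [7].

The new statement is the converse, proved in Appendix C. No combination of tones, stored photons, partial thermalization or continuous driving does better. The proof constructs a storage function, in the sense of Ref. [13], that measures how much the present coherence can raise future output. Neither bath can increase this function.

## III. Unbounded power boost in the nonstationary Rabi model

### A. Ladder cycle

Blue tones invalidate Lemma 1, because they can move the ground-state population to a high Fock state. A thermal excitation created there is emitted into the cavity $\sqrt n$ times faster. Most of the energy spent on the Fock state later returns to the drive.

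Fix an integer $M\ge1$ with $2M-1\le K$. Every pulse below is a single-tone $\pi$ pulse of amplitude $\epsilon$, applied with both baths detached. Every isochore is complete.

**First stage: isentropic ascent.** Pulses on the lines $(1,+),(2,-),\ldots,(2M-2,-)$ produce

$$|g,0\rangle\to|e,1\rangle\to|g,2\rangle\to\cdots\to|g,2M-2\rangle.$$

This is a standard way to prepare Fock states [14].

**Second stage: descent with heat intake.** For $j=M-1,\ldots,1$, the part of the population that has not yet absorbed heat is in $|g,2j\rangle$. Apply three steps:

1. A hot isochore moves a fraction $p$ of it to $|e,2j\rangle$.
2. A pulse on $(2j+1,-)$ moves this fraction to the empty state $|g,2j+1\rangle$.
3. Pulses on $(2j,-)$ and $(2j-1,+)$ move the remainder to $|g,2j-2\rangle$.

Fractions deposited earlier have at least $2j+3$ photons. The hot bath conserves photon number, so these pulses never touch them.

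**Third stage: cold isochore.** The cavity is emptied.

**Fourth stage: reset.** A hot isochore, a pulse on $(1,-)$ and a cold isochore return the system exactly to $|g,0\rangle$. This stage is the cycle of Ref. [4], which is recovered for $M=1$.

Step $j$ deposits a weight $p(1-p)^{M-1-j}$. This weight has taken one quantum $\Omega_0$ from the hot bath and gives $2j+1$ photons to the cold bath. The work per cycle is therefore

$$W=p\Delta+\sum_{j=1}^{M-1}p(1-p)^{M-1-j}\left[\Omega_0-(2j+1)\omega\right]\ \ge\ p(1-p)^{M-1}M(\Omega_0-M\omega).$$

A pulse on line $(n,\pm)$ lasts $\pi(\Omega_0\pm\omega)/(g_0\epsilon\sqrt n)$. The duration of the cycle is at most

$$\frac{\pi(\Omega_0+\omega)}{g_0\epsilon}\left[2\sum_{n=1}^{2M-2}\frac1{\sqrt n}+\sum_{j=0}^{M-1}\frac1{\sqrt{2j+1}}\right]\le\frac{5\pi\sqrt{2M}\,(\Omega_0+\omega)}{g_0\epsilon}.$$

The work grows as $M$ while the time grows only as $\sqrt M$. Hence

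$$P\ \ge\ g_0\epsilon p\,\sqrt M\;\frac{(1-p)^{M-1}}{5\sqrt2\,\pi}\,\frac{K-M}{K+1}.\tag{9}$$

The efficiency is at least $1-(2M-1)/K$.

### B. Optimality of the scaling

Two effects limit $M$. The discarded photons become too expensive at $M\sim K$, and the descending population is exhausted at $M\sim1/p$. No protocol avoids these limits.

**Theorem 2.** *Let $K\ge2$, $p\le1/3$ and $\Lambda=\min\{K,1/p\}$. Then*

$$10^{-2}\;g_0\epsilon p\sqrt\Lambda\ \le\ P_{\rm R}\ \le\ 10^{2}\;g_0\epsilon p\sqrt\Lambda .\tag{10}$$

For $\Lambda\le100$, the lower bound follows from Theorem 1. For $\Lambda>100$, take $M=\lceil\Lambda/4\rceil$ in Eq. (9). Then $(1-p)^{M-1}\ge3/4$ and $(K-M)/(K+1)\ge0.73$, which gives $P\ge0.012\,g_0\epsilon p\sqrt\Lambda$.

For the upper bound we use the *staircase entropy*

$$\Phi(\rho)=\sum_{k\ge1}{\rm Tr}\,\min(\rho,x^k),$$

where the minimum is taken eigenvalue by eigenvalue. Its terms are standard majorization monotones, of the kind used in single-shot thermodynamics [15], and Clausius inequalities for other entropies appear in Ref. [16]. This particular sum is adapted to a bath that exchanges only quanta of size $\Omega_0$.

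**Lemma 2.** *For $x\le1/2$, every protocol and all $t_1\le t_2$,*

$$\frac{d\sqrt N}{dt}\le\lambda-\frac\kappa2\sqrt N,\tag{11}$$

$$Q(t_2)-Q(t_1)\le x+3x\lambda\int_{t_1}^{t_2}\sqrt{N+1}\,dt,\tag{12}$$

$$Q(t_2)-Q(t_1)\le\Phi(t_2)-\Phi(t_1)+\int_{t_1}^{t_2}\kappa\,\Phi\,dt,\tag{13}$$

$$\Phi\le10\sqrt{Nx}+4x.\tag{14}$$

Equation (12) says that fast heat intake requires many photons, and Eq. (11) says that reaching many photons takes time. By Eqs. (13) and (14), the heat absorbed in the meantime is limited by the entropy the system can hold or discard. Appendix D proves the lemma and derives the upper bound from it.

### C. Size and origin of the boost

Theorems 1 and 2 together give

$$P_{\rm R}/P_{\rm JC}=\Theta\!\left(\sqrt{\min\{\Omega_0/\omega,\,1/p\}}\right).$$

For $K\ge1/p$, the maximum power is of order $g_0\epsilon\,e^{-\Omega_0/2T_a}$. Every JC protocol is limited to order $g_0\epsilon\,e^{-\Omega_0/T_a}$. The counter-rotating terms thus halve the activation energy of the engine.

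The added power is a quantum boost by the criterion of Refs. [3,4]. That criterion subtracts the contribution $P^c$ of the moving levels, which is the time average of $\sum_i\rho_{ii}\dot{\mathcal E}_i$ over the instantaneous levels $\mathcal E_i$. During a pulse the levels are displaced by $O(\epsilon)$ and their populations change at a rate $O(\epsilon)$. Integration by parts gives $P^c=O(\epsilon^2)$, whereas Eqs. (8) and (9) are of first order in $\epsilon$. We do not claim a separation from general rate-equation models.

The gain requires a large frequency ratio and a weakly excited atom. With $M\simeq K/3$ and $pK\ll1$, the bound (9) exceeds $P_{\rm JC}$ from about $K=450$ onward. For $K=10^4$, $p=10^{-5}$ and $M=3000$, it gives $P\ge1.67\,g_0\epsilon p>5P_0$. The cycle is also demanding, since pulse errors must be small compared with $p$.

## IV. Conclusions

In the JC model, the maximum power of the nonstationary cavity-QED engine is $(c/2)g_0\epsilon p$. No protocol can improve on the cycle of Ref. [4] by more than about 14%. Counter-rotating transitions remove this ceiling. With the same modulation strength they raise the power by a factor of order $\sqrt{\min\{\Omega_0/\omega,1/p\}}$, and this order is optimal.

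We have not determined the sharp constant in Theorem 2. A cold bath at nonzero temperature, overlapping sidebands and bounded bath rates also remain to be treated.

## Appendix A: Effective Hamiltonian and master equation

The labels $|g,n\rangle$ and $|e,n\rangle$ denote the dressed eigenstates of Eq. (1) at $\Omega_t=\Omega_0$. Perturbation theory in $g_0$ gives the line frequencies

$$\eta_n^\pm=\Omega_0\pm\omega+2n\chi,\qquad \chi=\frac{g_0^2}{\Omega_0-\omega}+\frac{g_0^2}{\Omega_0+\omega}.$$

The matrix element of $\sigma_z$ across line $(n,\pm)$ has modulus $2g_0\sqrt n/(\Omega_0\pm\omega)$. Keeping the resonant part of each term $\frac12\epsilon_n^\pm\sigma_z\sin(\eta_n^\pm t+\vartheta_n^\pm)$ yields Eq. (3).

The master equation of Refs. [4,17] has one jump operator for each pair of dressed states. At leading order in $g_0$ it reduces to Eq. (4), with $\Gamma$ the sum of the upward and downward atomic rates. Slow switching of the coupling, as in Ref. [4], has no effect at this order. Rapid switching would be a second drive and is excluded.

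The description requires $\lambda,\Gamma,\kappa\ll\chi$ and negligible Purcell rates. Short isochores require $\Gamma,\kappa\gg\lambda$. For any fixed cycle these conditions hold together as $\delta=g_0/\Delta\to0$ with $\Gamma,\kappa,\epsilon\sim\delta^3\Delta$. In that limit $\chi\sim\delta^2\Delta$, $\lambda\sim\delta^4\Delta$, and the Purcell rates are of order $\delta^5\Delta$. We do not bound the neglected terms uniformly over protocols.

## Appendix B: Ordering of the doublets

Divide the $n$th block by $x^n$. Denote its rescaled eigenvalues by $U_n\ge L_n$ and its diagonal entries by $\tilde G_n,\tilde E_{n-1}$. We must show that the convex cone $L_n\ge U_{n+1}\ge0$ is invariant. It contains the initial state.

Only finitely many blocks are occupied. By Nagumo's criterion [18], it suffices to show that no constraint decreases at a point of the cone where it is saturated. Positivity is preserved by the master equation.

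Let $v$ be a unit eigenvector of block $n$, with eigenvalue $w$ and weight $s$ on $|g,n\rangle$. The Hamiltonian does not change the expectation of the block in $v$ to first order. The baths change it at the rate

$$\begin{aligned}
&\Gamma\big[ps(\tilde E_n-w)+(1-p)(1-s)(\tilde G_{n-1}-w)\big]\\
&+\kappa\big[s\big((n+1)x\tilde G_{n+1}-nw\big)+(1-s)\big(nx\tilde E_n-(n-1)w\big)\big].
\end{aligned}$$

For $n=0$ one has $s=1$.

Suppose $L_n=U_{n+1}=w$, with eigenvectors of weights $s$ and $s'$ respectively. Write $U=U_n$ and $L=L_{n+1}$. Then

$$\tilde E_n=w-s'(w-L),\qquad \tilde G_n=w+(1-s)(U-w).$$

On the cone we also have $\tilde G_{n-1}\ge U$, $\ \tilde E_n,\tilde G_{n+1}\ge L$, and $\tilde E_{n+1},\tilde G_{n+2}\le L$.

The hot contributions, divided by $\Gamma$, satisfy

$$\dot L_n\ge-pss'(w-L)+(1-p)(1-s)(U-w),$$
$$\dot U_{n+1}\le-ps'(w-L)+(1-p)(1-s')(1-s)(U-w).$$

The first right-hand side is at least the second.

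The cold contributions, divided by $\kappa$, satisfy

$$\dot L_n\ge(n+s)xL-(n-1+s)w,\qquad \dot U_{n+1}\le(n+1+s')xL-(n+s')w.$$

The two right-hand sides differ by $(1+s'-s)(w-xL)\ge0$. This proves Lemma 1. ∎

## Appendix C: Power bound for the Jaynes–Cummings model

In this appendix all matrix elements and eigenvalues of $\rho$ are measured in units of $p$.

### 1. Variables

Define $\phi_n\in[0,\pi/2]$ by $E_{n-1}-G_n=r_n\cos2\phi_n$, and put

$$s_n=r_n\sin^2\phi_n=G_n-l_n=u_n-E_{n-1},\qquad C_n=\sqrt n\,r_n\sin\phi_n\cos\phi_n.$$

The drive rotates each Bloch vector. It gives $\dot s_n=2C_n\nu_n$, with real $\nu_n$ such that $|\nu_n|\le|\lambda_n^-|$. It therefore creates photons at the rate $J=2\sum_nC_n\nu_n$. Since it conserves excitations, Eq. (5) becomes $W=p\Delta\int_0^tJ\,dt'$.

Write $r=r_1$, $\phi=\phi_1$ and $y=1-r$, and define

$$\alpha=1-P_e,\qquad\beta=q_1,\qquad m=\sqrt{\alpha\beta},\qquad\tau=\sqrt{\beta/\alpha}.$$

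Equation (7), Lemma 1 and $P_e\ge E_0+E_1$ give

$$\sum_{n\ge2}nr_n\le y,\qquad \alpha\ge\sum_ns_n,\qquad \beta=s_1+l_1+E_1,\qquad E_1\le u_2\le l_1,\qquad \alpha+\beta\le y+2s_1.\tag{C1}$$

### 2. Storage function

For $0\le\psi\le\phi_*$, let

$$k=\frac{\psi-\sin\psi\cos\psi}{\sin^2\psi},\qquad A=c(\cos2\psi+k\sin2\psi),\qquad B=1-c(\sin2\psi-k\cos2\psi).$$

The numerator of $k$ equals $\int_0^\psi2\sin^2\theta\,d\theta$, which is at most $\frac23\sin^3\psi/\cos\psi$. Hence

$$0\le k\le\tfrac23\tan\psi.\tag{C2}$$

Differentiation gives

$$k'=2-2k\cot\psi>0,\qquad A'=-2ck,\qquad B'=-2ck\cot\psi.$$

Also $k(\phi_*)=-\cot2\phi_*$. It follows that $c^2(1+k^2)\le1$, and that $(A,B)$ decreases from $(c,1)$ to $(0,0)$.

Define

$$F=\max_{0\le\psi\le\phi_*}\,[A(\psi)C_1-B(\psi)m]\ \ge0.$$

If $m<C_1\tan\phi_*$, then $F>0$ and the maximizer satisfies $\tan\psi=m/C_1$. Otherwise $F=0$, and we take $\psi=\phi_*$, where $A=B=0$. In both cases

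$$C_1\tan\psi\le m,\qquad Bm\le AC_1\le cC_1.\tag{C3}$$

Where $F>0$, the quantities $C_1,\alpha,\beta$ are positive and $\dot F=A\dot C_1-B\dot m$.

The baths give $\dot C_1=-\frac12(\Gamma+\kappa)C_1$, $\ \dot\alpha=-\Gamma\alpha$ and $\dot\beta\ge-\kappa\beta$. Their contribution to $\dot F$ is therefore at most $-\frac12(\Gamma+\kappa)F\le0$.

The drive gives $\dot C_1=\nu_1r\cos2\phi$, $\ \dot\alpha=J$ and $\dot\beta=2C_1\nu_1-2C_2\nu_2$. Thus $J+\dot F\le\sum_n\gamma_n\nu_n$, where

$$\gamma_1=2C_1+Ar\cos2\phi-BC_1(\tau+\tau^{-1}),\qquad \gamma_n=C_n\left(2-B\tau+\delta_{n2}B\tau^{-1}\right)\quad(n\ge2).$$

Where $F=0$, we have $\gamma_n=2C_n$ and $J=\sum_n\gamma_n\nu_n$.

We show below that $\sum_n\gamma_n^2\le c^2$. By Cauchy–Schwarz, this gives $J+\dot F\le c\lambda$ where $F>0$, and $J\le c\lambda$ where $F=0$. Since $F$ is continuous and $F(0)=0$, integration gives $\int_0^tJ\,dt'\le c\lambda t$. This is the upper bound in Theorem 1.

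### 3. First doublet

We claim that

$$|\gamma_1|\le\min\{1-y,\ c(1-y/3)\}.\tag{C4}$$

Note that $cr$ is no larger than either entry.

Suppose first that $\phi>\psi$. Since $m\ge s_1$, this forces $\psi=\phi_*$. Then $0\le\gamma_1=r\sin2\phi\le cr$.

Now let $\delta=\psi-\phi\ge0$. From $\tau+\tau^{-1}\ge2$ we get

$$\gamma_1\le cr(\cos2\delta+k\sin2\delta)\le cr\sqrt{1+k^2}\le r.$$

By Eq. (C2),

$$\cos2\delta+k\sin2\delta=1+2\sin\delta\,(k\cos\delta-\sin\delta)\le1+\frac43\,\frac{\sin\delta\sin\phi}{\cos\psi}.$$

By Eqs. (C3) and (C1),

$$r\,\frac{\sin\delta\sin\phi}{\cos\psi}=C_1\tan\psi-s_1\le m-s_1\le\frac y2.$$

Hence $\gamma_1\le c(r+2y/3)=c(1-y/3)$.

For the lower bound we may assume $F>0$. The inequalities $\alpha,\beta\ge s_1$ imply $\alpha+\beta\le s_1+m^2/s_1$. With $B\le1$, $s_1\le m$ and Eq. (C3), this gives

$$BC_1(\tau+\tau^{-1})\le C_1+AC_1^2/s_1=C_1+Ar\cos^2\phi.$$

Therefore $-\gamma_1\le Ar\sin^2\phi\le cr$, which completes Eq. (C4).

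### 4. Higher doublets

We claim that

$$\sum_{n\ge2}\gamma_n^2\le\frac{y^2}2+\frac38c^2ry.\tag{C5}$$

Put $V^2=\sum_{n\ge2}C_n^2$. From Eq. (C1),

$$4V^2\le\sum_{n\ge2}nr_n^2\le\frac{y^2}2,\qquad V^2\le y(\alpha-s_1),\qquad C_1^2\le rs_1.$$

The first inequality settles the case $F=0$, so let $F>0$.

*Case $\tau\ge1$.* Here $|\gamma_n|\le C_n\max\{2,B\tau\}$. Since $B\tau=Bm/\alpha\le cC_1/\alpha$,

$$(B\tau V)^2\le c^2ry\,\frac{s_1(\alpha-s_1)}{\alpha^2}\le\frac{c^2ry}4 .$$

Equation (C5) follows.

*Case $\tau<1$.* Here $\big(\sum_{n\ge2}\gamma_n^2\big)^{1/2}\le2V+BC_2/\tau$. We have

$$B/\tau\le cC_1/\beta,\qquad C_2^2\le2r_2E_1\le yE_1,\qquad \beta^2\ge(s_1+2E_1)^2\ge8s_1E_1.$$

These give $(BC_2/\tau)^2\le c^2ry/8$.

Next, $\beta<\alpha$ and Eq. (C1) imply $l_1+E_1\le y/2$. Therefore

$$C_2^2=2(E_1-l_2)(u_2-E_1)\le2E_1(y/2-2E_1)\le y^2/16.$$

It follows that

$$4V^2\le\min\{2r_2^2,\ y^2/4\}+\frac{(y-2r_2)^2}3\le\frac{y^2}3.$$

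For the last step, use the first entry of the minimum when $r_2\le y/4$ and the second when $y/4\le r_2\le y/2$. Applying $(z+z')^2\le\frac32z^2+3z'^2$ now gives Eq. (C5).

### 5. Sum

We have $0.525<c^2<0.526$, so $3c^2/8<1/5$. For $y\le2/5$, the second entry of Eq. (C4) gives

$$\sum_n\gamma_n^2-c^2\le y\left[-\tfrac23c^2+\tfrac15+y\left(\tfrac19c^2+\tfrac3{10}\right)\right]\le0.$$

For $2/5\le y\le1$, the first entry gives

$$\sum_n\gamma_n^2\le1-\tfrac95y+\tfrac{13}{10}y^2\le\tfrac12<c^2.$$

This proves Theorem 1. ∎

## Appendix D: Power bound for the Rabi model

Each protocol acts in a finite-dimensional space, because the photon number never exceeds that of the highest driven line. For Hermitian $X$, let $X_\pm\ge0$ be its positive and negative parts, and let $\Pi$ project onto the support of $X_+$.

We use two standard facts. Along a piecewise smooth path, $\frac d{dt}{\rm Tr}X_+={\rm Tr}\,\Pi\dot X$ almost everywhere. For any Lindblad generator $\mathcal L$, trace-norm contractivity gives ${\rm Tr}\,\Pi\mathcal LX\le0$.

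### 1. Photon growth

Let $I_n$ be the probability current that the drive carries from photon number $n-1$ to $n$. Positivity of $\rho$ gives

$$|I_n|\le2\sqrt n\left(|\lambda_n^-|\sqrt{G_nE_{n-1}}+|\lambda_n^+|\sqrt{E_nG_{n-1}}\right).$$

By Cauchy–Schwarz, $\sum_n|I_n|\le2\lambda\sqrt N$. Since $\dot N=\sum_nI_n-\kappa N$, Eq. (11) follows.

### 2. Speed of heat intake

Define

$$Z=p\sum_nq_n|e,n\rangle\langle e,n|,\qquad X=Z-\rho,\qquad D={\rm Tr}X_+\in[0,p].$$

We bound the three contributions to $\dot D$.

The cold bath gives $\dot X=\kappa\mathcal L_fX$, so it cannot increase $D$.

The drive gives $\dot X=-i[H_{\rm eff},X]+i[H_{\rm eff},Z]+\dot Z$. The first term does not contribute, and the other two are traceless. Using $\|H_{\rm eff}|e,n\rangle\|\le\lambda\sqrt{n+1}$, their contribution is at most

$$\tfrac12\|[H_{\rm eff},Z]\|_1+\tfrac12\|\dot Z\|_1\le p\lambda\sum_nq_n\sqrt{n+1}+p\sum_n|I_n|\le3p\lambda\sqrt{N+1}.$$

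The hot bath leaves $Z$ fixed. Let $\Pi_e$ and $\Pi_g$ be the atomic projectors, and let $X_n=\langle e,n|X|e,n\rangle$. Then

$$\frac{\dot X}\Gamma=-p\sum_nX_n|e,n\rangle\langle e,n|-(1-p)\sum_nE_n|g,n\rangle\langle g,n|-\tfrac12\{(1-p)\Pi_e+p\Pi_g,\,X\}.$$

Its contribution to $\dot D$ is at most $\Gamma[\,p\,{\rm Tr}\,\Pi_eX_--(1-p){\rm Tr}\,\Pi_eX_+]$. Since $p<1/2$, this is at most

$$-\Gamma(1-p)\,{\rm Tr}\,\Pi_eX=-(1-p)\dot Q.$$

Altogether $(1-p)\dot Q\le-\dot D+3p\lambda\sqrt{N+1}$. Integration gives Eq. (12).

### 3. Staircase entropy

Write $\Phi_k={\rm Tr}\min(\rho,x^k)=1-{\rm Tr}(\rho-x^k)_+$. The drive leaves each $\Phi_k$ unchanged.

For the cold bath, let $\Pi$ be the positive projector of $\rho-x^k$. Since $\mathcal L_f(\mathbb 1)\le\mathbb 1$,

$$-\dot\Phi_k=\kappa\,{\rm Tr}\,\Pi\mathcal L_f(\rho-x^k)+\kappa x^k\,{\rm Tr}\,\Pi\mathcal L_f(\mathbb 1)\le\kappa x^k\,{\rm Tr}\,\Pi\le\kappa\Phi_k.$$

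For the hot bath, write $\rho=\sum_i\mu_i|i\rangle\langle i|$ and define

$$f_{ij}=\Gamma(1-p)(x\mu_i-\mu_j)\sum_n|\langle j|e,n\rangle\langle g,n|i\rangle|^2,\qquad h(\mu)=\#\{1\le k\le k_0:\mu\le x^k\}.$$

Then

$$\dot Q=\sum_{ij}f_{ij},\qquad \sum_{k\le k_0}\dot\Phi_k=\sum_{ij}f_{ij}\,[h(\mu_j)-h(\mu_i)].$$

If $f_{ij}<0$, then $\mu_j>x\mu_i$ and the bracket is at most 1. If $f_{ij}>0$, then $\mu_j<x\mu_i$ and the bracket is nonnegative. It is at least 1 unless $\mu_i\le x^{k_0}$. The exceptional terms have total size $O(\Gamma x^{k_0})$.

The hot bath therefore gives $\sum_{k\le k_0}\dot\Phi_k\ge\dot Q-O(\Gamma x^{k_0})$. Adding the cold contribution, integrating and letting $k_0\to\infty$ proves Eq. (13).

For any integer $n_0\ge1$, the subspace with fewer than $n_0$ photons has dimension at most $2n_0$. Its complement has probability at most $N/n_0$. Hence $\Phi_k\le2n_0x^k+N/n_0$. Choosing $n_0=\max\{1,\lceil\sqrt{N/(2x^k)}\,\rceil\}$ gives

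$$\Phi_k\le2\sqrt{2Nx^k}+2x^k.$$

Summing over $k$ with $x\le1/2$ proves Eq. (14), and with it Lemma 2.

### 4. Upper bound in Theorem 2

Let $S$ be a closed set of times, containing $0$, on which $N\le N_0$ and $\Phi\le\Phi_0$. Fix $\ell>0$. Set $t_1=0$, and let $t_{i+1}$ be the first element of $S$ not smaller than $t_i+\ell/\lambda$. Call the intervals $[t_i,t_i+\ell/\lambda]$ *blocks* and the remaining intervals *gaps*. The interior of a gap does not meet $S$.

By Eqs. (11) and (12), a block adds at most $x+3x\ell(1+\sqrt{N_0}+\ell/2)$ to $Q$. By Eq. (13), a gap adds at most $\Phi_0+\int\kappa\Phi\,dt$. For a final unfinished gap, $\Phi_0$ is replaced by a constant independent of $t$. At most $\lambda t/\ell+1$ blocks begin before time $t$, so

$$\limsup_{t\to\infty}\frac1t\left[Q(t)-\int_{\rm gaps}\kappa\Phi\,dt'\right]\le\lambda\left[\frac{\Phi_0+x}\ell+3x\left(1+\sqrt{N_0}+\frac\ell2\right)\right].\tag{D1}$$

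Equation (5) also gives $W\le\Omega_0\left(Q-K^{-1}\int\kappa N\,dt'\right)$.

*Case $Kx\le1$.* Take $S=\{t:N\le K\Phi\}$. In the gaps $\kappa\Phi\le\kappa N/K$, so Eq. (D1) bounds $P/\Omega_0$. On $S$, Eq. (14) gives

$$\Phi\le10\sqrt{Kx\Phi}+4x\le\Phi/2+50Kx+4x.$$

We may thus take $\Phi_0=104Kx$ and $N_0=104K^2x\le104K$. With $\ell=8\sqrt K$ we obtain

$$P\le58\,\Omega_0\lambda\,x\sqrt K.$$

*Case $Kx>1$.* Take $S=\{t:N\le1\}$, $N_0=1$ and $\Phi_0=13\sqrt x$. In the gaps $\Phi\le13\sqrt{Nx}$. Equation (11) gives $\int_0^t\kappa\sqrt N\,dt'\le2\lambda t$, so $\int_{\rm gaps}\kappa\Phi\,dt'\le26\lambda\sqrt x\,t$. With $\ell=3$, the right-hand side of Eq. (D1) is at most $13\lambda\sqrt x$. Hence

$$P\le39\,\Omega_0\lambda\sqrt x.$$

In both cases $P\le58\,\Omega_0\lambda\,x\sqrt{\min\{K,1/x\}}$. Finally, $\Omega_0\lambda\le g_0\epsilon$ for $K\ge2$, and $p\le x\le3p/2$. Therefore $P\le87\,g_0\epsilon p\sqrt\Lambda$, which completes the proof of Theorem 2. ∎

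## References

[1] R. Uzdin, A. Levy and R. Kosloff, Phys. Rev. X **5**, 031044 (2015).

[2] J. Klatzow *et al.*, Phys. Rev. Lett. **122**, 110601 (2019).

[3] K. Brandner, M. Bauer and U. Seifert, Phys. Rev. Lett. **119**, 170602 (2017).

[4] A. V. Dodonov, D. Valente and T. Werlang, *Quantum power boost in a nonstationary cavity-QED quantum heat engine*, arXiv:1803.08402.

[5] F. Beaudoin, M. P. da Silva, Z. Dutton and A. Blais, Phys. Rev. A **86**, 022305 (2012).

[6] A. V. Dodonov, D. Valente and T. Werlang, Phys. Rev. A **96**, 012501 (2017).

[7] N. Piccione, G. De Chiara and B. Bellomo, *Power maximization of two-stroke quantum thermal machines*, arXiv:2010.03489.

[8] P. A. Erdman, V. Cavina, R. Fazio, F. Taddei and V. Giovannetti, *Maximum power and corresponding efficiency for two-level heat engines and refrigerators: optimality of fast cycles*, arXiv:1812.05089.

[9] V. Cavina, P. A. Erdman, P. Abiuso, L. Tolomeo and V. Giovannetti, *Maximum power heat engines and refrigerators in the fast-driving regime*, arXiv:2010.00586.

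[10] X. Wang, S. Vinjanampathy, F. W. Strauch and K. Jacobs, *Absolute dynamical limit to cooling weakly-coupled quantum systems*, arXiv:1205.3456.

[11] S. Toma, A. Noguchi, K. Funo and H. Tajima, *Approaching Carnot efficiency at finite power in an experimentally feasible quantum heat engine*, arXiv:2607.08713.

[12] G. De Palma, D. Trevisan and V. Giovannetti, IEEE Trans. Inf. Theory **62**, 2895 (2016).

[13] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).

[14] D. M. Meekhof, C. Monroe, B. E. King, W. M. Itano and D. J. Wineland, Phys. Rev. Lett. **76**, 1796 (1996).

[15] M. Horodecki and J. Oppenheim, Nat. Commun. **4**, 2059 (2013).

[16] R. Uzdin, *Additional energy-information relations in thermodynamics of small systems*, arXiv:1609.05742.

[17] F. Beaudoin, J. M. Gambetta and A. Blais, Phys. Rev. A **84**, 043832 (2011).

[18] M. Nagumo, Proc. Phys.-Math. Soc. Japan **24**, 551 (1942).
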